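# Large $N$ Vector Models at a 3d Boundary: the Next Order, and Fixed Points that Preserve Parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A free 4d scalar has classically marginal couplings to large $N$ vector models on a 3d boundary, and their $\beta$ functions are known at order $1/N$. We obtain them at order $1/N^2$, exactly in the coupling, for fermions and for bosons, including the full dependence on the bosonic sextic coupling. We also treat critical fermions, with the bulk field coupled to a mass that anticommutes with the critical ones. For the Gross-Neveu model this yields a unitary, interacting conformal boundary condition with a stable vacuum, which preserves parity and contains no gauge field. We compute several of its scaling dimensions to order $1/N^2$. Using instead QED$_3$ without a Chern-Simons term, we find parity-invariant boundary conditions whose values of $\langle\Phi^2\rangle$ are dense in the range allowed by unitarity.

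## 1 Introduction

A free bulk field can acquire interactions from matter on a boundary, but these interactions need not survive at a fixed point. For a 4d scalar $\Phi$ on the half-space $y\ge0$, a useful diagnostic is $\langle\Phi^2\rangle=a_{\Phi^2}/y^2$. Unitarity restricts $a_{\Phi^2}$ to $[-\frac14,\frac14]$, with the free Dirichlet and Neumann conditions at the ends. The numerical bootstrap strongly constrains the interior [1].

Di Pietro, Lauria and Niro [2] coupled $\Phi$ to large $N$ vector models and computed the $\beta$ function at order $1/N$ for any value of the coupling (one-loop results at small $N$ are in [3]). They found flows from the critical to the free vector model, with a strong/weak duality, and with the bulk decoupling at both ends. They obtained interacting boundary conditions by using Chern-Simons QED$_3$ as the boundary matter [2,4], again at order $1/N$. These require a non-zero level and therefore break parity.

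In this paper we compute the next order. We use the notation
$$\varepsilon=\frac{8}{\pi^2N}\,,\qquad \bar f=1-f\,,\qquad \beta_f=\frac{df}{d\log p}=2f\bar f\,\gamma\,. \tag{1.1}$$
The running coupling $f(p)$ is an observable, defined below from the exact two-point function of $\Phi$. At leading order it is the variable $f_g\in[0,1]$ of [2], where it was found that $\gamma=\frac43\varepsilon f$ in both models. For the fermionic model we obtain
$$\gamma=\frac43\varepsilon f+\varepsilon^2\Big[-\frac{16}{27}f^2+\Big(\frac{\pi^2}{2}-\frac{136}{27}\Big)f^3\Big]+\mathcal O(\varepsilon^3)\,. \tag{1.2}$$
The bosonic result is eq. (3.11).

Eq. (1.2) is the case $n=0$ of a formula for fermions that are critical in $n$ further mass channels. For $n=1$ the boundary matter is the Gross-Neveu CFT, and there is an IR fixed point with
$$a_{\Phi^2}=-\frac{3(3\pi^2-16)}{16\pi^2N}+\mathcal O(N^{-2})\,. \tag{1.3}$$
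It preserves parity and a $\mathbb Z_2$ acting as $\Phi\to-\Phi$. We know of no earlier construction of a unitary, stable, interacting boundary condition for a single 4d free scalar that preserves parity. The idea of coupling $\Phi$ to an operator of dimension slightly below 2 appears in [5,1]. Here it is realized in explicit models, with fixed points at finite $f$.

The calculation combines infrared rearrangement [6] with a skeleton expansion in which each scalar line carries its own weight, much as in the extended models of [7]. All statements are made within the $1/N$ expansion, whose renormalizability we take as standard. We do not compute the $1/N^2$ term in the $\beta$ function of the sextic coupling, which does not enter $\beta_f$ at our order.

## 2 Large $N$ fermions on the boundary

### 2.1 Neumann coupled to free or critical fermions

We take $N$ Majorana fermions, a Neumann scalar, and $n$ Hubbard-Stratonovich (HS) fields $\sigma_a$:
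$$S=\int_{y\ge0}\tfrac12(\partial\Phi)^2+\int_{y=0}\bar\psi\Big(\gamma\!\cdot\!\partial+\sum_{a=0}^n m_aM_a\Big)\psi\,,\qquad m_0=\frac{g\Phi}{\sqrt N}\,,\quad m_{a\geq1}=\frac{\sigma_a}{\sqrt N}\,. \tag{2.1}$$
The real symmetric matrices $M_a$ obey $M_a^2=1$ and $M_aM_b=s_{ab}M_bM_a$, with $s_{ab}=2\delta_{ab}-1$. For $n=0$ we set $M_0=1$, which is the model of [2]. For $n\ge1$ we use a representation in which each $M_a$ can be separately flipped in sign by an $O(N)$ rotation. For $n=1$ this is $M_0=\tau_1\otimes1$ and $M_1=\tau_3\otimes1$, with Pauli matrices $\tau_i$.

Parity and the sign flips forbid cubic scalar couplings and mixing between channels. Once the scalar mass terms are tuned away, $g$ is the only coupling.

Integrating out the bulk gives $m_0$ the kinetic kernel $Np/g^2$, which is non-local and is not renormalized. The same kernel results from coupling an extra HS field to a Dirichlet scalar through $g'\sigma_0\partial_y\Phi$, with $g'^2=1/g^2$. This is the duality argument of [2], and it applies for any $n$. At $g=\infty$ we therefore have a Dirichlet scalar and a decoupled critical model with $n+1$ channels.

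### 2.2 Exact propagators and the running coupling

We write $p=|\mathbf p|$ and $\int_k=\int d^3k/(2\pi)^3$. We define $f$ by the boundary correlator $\langle\Phi\Phi\rangle=\bar f(p)/p$, and set $f_0=f$ and $f_{a\ge1}=1$. Let $\Pi_a$ be the 1PI self-energy of $m_a$, equal to $Np/16$ at leading order, and let $D_a$ be the exact propagator. In terms of bare quantities,
$$\frac f{\bar f}=\frac{g^2\Pi_0}{Np}\,,\qquad D_a=\frac{f_a}{\Pi_a}\equiv\frac{2\pi^2\alpha_a(p)}{p}\,,\qquad \gamma_a\equiv\frac12\frac{d\log(\Pi_a/p)}{d\log p}\,. \tag{2.2}$$
Hence (1.1) holds with $\gamma=\gamma_0$, and at a fixed point $\Delta_{\sigma_a}=1-\gamma_a$. At leading order $\alpha_a=\varepsilon f_a$.

It is not necessary to compute $\Pi_a$ to second order. Consider the 1PI fermion two-point function in a constant background $m_a=m$, to first order in $\mathbf p$ and $m$:
$$\Gamma=Z\,i\gamma\!\cdot\!\mathbf p+Y_a\,mM_a\,,\qquad w_a(\mu)=Y_a/Z\,. \tag{2.3}$$
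We evaluate it with exact scalar propagators, each restricted to momenta larger than $\mu$. An IR regulator does not affect UV counterterms. Thus $w_a$ carries the divergent normalization of $\bar\psi M_a\psi$, and $\Pi_a$ carries its square. It follows that
$$R_a=\frac{16\,\Pi_a(p)}{Np\,w_a(p)^2}\,,\qquad \hat\alpha_a=\alpha_aw_a^2=\frac{\varepsilon f_a}{R_a} \tag{2.4}$$
are finite when the UV cutoff $\Lambda$ is removed. They involve no subtraction scale, so they are functions of $f(p)$, and
$$\gamma_a=\frac{d\log w_a}{d\log\mu}+\frac12\beta_f\,\partial_f\log R_a\,. \tag{2.5}$$
Since $\beta_f=\mathcal O(\varepsilon)$, we need $R_a$ only to first order.

With $G(l)=-i\gamma\!\cdot\!\mathbf l/l^2$, the one-loop fermion self-energy gives
$$Z=1+\frac13\sum_b\int_\mu^\Lambda\frac{dk}k\alpha_b\,,\qquad Y_a=1-\sum_bs_{ab}\int_\mu^\Lambda\frac{dk}k\alpha_b\,. \tag{2.6}$$
The first correction to $\Pi_a$ comes from contracting two legs of the induced vertex $\frac N8{\rm Tr}\,(G\sum_b m_bM_b)^4$, where the flavor trace is normalized to one. Adjacent and opposite legs give $\frac N4\sum_b\int_kD_b\,(4F_1+2s_{ab}F_2)$, with the boxes $F_i$ of (A.3). Let $z$ be the cosine between $\mathbf p$ and $\mathbf k$, let $r_\pm=|\mathbf p\pm\mathbf k|$, and let $\langle\cdot\rangle_z$ be the principal-value angular average. Then
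$$\frac{16\Pi_a}{Np}=1+\sum_b\frac{2\alpha_b}p\Big\langle\Big(1+s_{ab}-z-\frac{s_{ab}}z\Big)\int_0^\Lambda\frac{k\,dk}{r_-}\Big\rangle_z\,. \tag{2.7}$$
We use (A.4) and drop the linear divergence, which is a mass term. The logarithm cancels against $w_a^2$, leaving
$$R_a=1-\varepsilon\sum_b\Big(\frac{11}9+s_{ab}\Big)f_b\,. \tag{2.8}$$

### 2.3 Beta function and anomalous dimensions

Parity forbids a vertex with three scalar legs, because an epsilon tensor needs three independent momenta. Only two kinds of skeleton therefore arise at order $1/N^2$.

**Two lines on the open fermion.** Let the lines be $(b,\mathbf k)$ and $(c,\mathbf q)$. Write $\mathbf r=\mathbf k+\mathbf q$, $s_b=s_{ab}$ and $e=s_{bc}$. The nested and crossed graphs add to $\Gamma$ the term
$$-\sum_{b,c}\int_k\int_qD_bD_c\big[M_bG(k)M_cG(r)M_cG(k)M_b+M_bG(k)M_cG(r)M_bG(q)M_c\big]\,.$$
We vary each propagator by $\delta G(l)=mM_a/l^2-G\,i\gamma\!\cdot\!\mathbf p\,G$. With the measure $\alpha_b(k)\alpha_c(q)\,dk\,dq/(kq)$, the integrands are the angular averages of
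$$\begin{aligned}Y_a:&\quad\frac1{r^2}\Big[s_bs_cq^2+2s_b\frac{q^2}{k^2}\,\mathbf{k\!\cdot\! r}+e\,(s_bs_c\,\mathbf{k\!\cdot\! q}+s_b\,\mathbf{q\!\cdot\! r}+s_c\,\mathbf{k\!\cdot\! r})\Big]\,,\\
Z:&\quad\frac{q^2}{3k^2r^4}\big[4(\mathbf{k\!\cdot\! r})^2-k^2r^2-2r^2\,\mathbf{k\!\cdot\! r}\big]+\frac e{3r^4}\big[4(\mathbf{k\!\cdot\! r})(\mathbf{q\!\cdot\! r})-r^2\,\mathbf{k\!\cdot\! q}-r^4\big]\,.\end{aligned}\tag{2.9}$$
We restrict to $t=k/q<1$ and add the terms with $(b,k)\leftrightarrow(c,q)$. The averages needed are $\langle r^{-2}\rangle_z=j/q^2$, with $j={\rm artanh}(t)/t$, and $\langle r^{-4}\rangle_z=(q^2-k^2)^{-2}$. Writing $\tilde\jmath=(1-t^2)j$, we get the kernels
$$\begin{aligned}\mathcal Y&=s_bs_c(1+t^2)j+s_b\frac{1-\tilde\jmath}{t^2}+s_ct^2(1+\tilde\jmath)+e\big[s_bs_c\big(1-(1+t^2)j\big)+s_b(1+\tilde\jmath)+s_c(1-\tilde\jmath)\big]\,,\\
\mathcal Z&=\tfrac13\big[t^{-2}+t^2-(t^{-2}+t^4)j\big]+\tfrac e3\big[(1+t^2)j-3\big]\,.\end{aligned}\tag{2.10}$$
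Together with (2.6), they contribute
$$\frac{d\log w_a}{d\log\mu}\supset\sum_b\alpha_b(\mu)\Big[s_b+\frac13-\sum_c\int_\mu^\Lambda\frac{dq}q\,\alpha_c(q)\Big(\mathcal Y-\mathcal Z-s_bs_c+\frac19\Big)_{t=\mu/q}\Big]\,. \tag{2.11}$$
At $t=0$ the round bracket equals $2(s_b+\frac13)(e+\frac13)$. This is exactly the logarithm that turns $\alpha_b$ into $\hat\alpha_b$.

The remainder converges. Define $I[F]=\int_0^1\frac{dt}t(F-F_0)$, where $F_0$ is the $t^0$ term of $F$. Using (A.5) and the symmetry of the sum under $b\leftrightarrow c$, (2.11) becomes
$$\sum_b\Big(s_b+\frac13\Big)\hat\alpha_b-\varepsilon^2\sum_{b,c}f_bf_c\,I[\mathcal Y-\mathcal Z]\,,\qquad I[\mathcal Y]\to s_bs_c(1-e)+\frac89s_b\,,\quad I[\mathcal Z]=\frac e3-\frac1{27}\,. \tag{2.12}$$
Substituting $\hat\alpha_b=\varepsilon f_b/R_b$ gives
$$\varepsilon\sum_b\Big(s_b+\frac13\Big)f_b+\varepsilon^2\sum_{b,c}f_bf_c\Big[\frac{10}{27}+\frac{s_b+2e}3+s_be-s_bs_c(1-e)\Big]\,. \tag{2.13}$$

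**Three lines joining the open fermion to a box.** Here the background sits on the box, so only $Y_a$ is affected. Let the lines have momenta $k_1,k_2,k_3$, and set
$$v_3=\frac{k_1+k_2-k_3}{k_1k_2}\,,\qquad o_3=\frac{k_1^2+k_2^2-k_3^2}{2k_1^2k_2^2}\,, \tag{2.14}$$
with $v_1,v_2$ defined cyclically. Since $G(l)^2=-1/l^2$, the box with leg 3 opposite to the background is $2\int_l\mathbf l_1\!\cdot\!\mathbf l_2/(l_1^2l_2^2l_3^2)=v_3/8$, where $\mathbf l_{1,2}$ are the loop momenta next to leg 3. The induced cubic vertex is therefore $\frac{Nm}8\sum_i\theta_iv_i$, where $\theta_i$ is the flavor trace with leg $i$ opposite to the background.

The open line, with leg 3 in the middle, gives $-\theta_3o_3M_a$. The loop measure is $k_1k_2k_3\,dk_1dk_2dk_3/(8\pi^4)$. Hence
$$Y_a\supset\varepsilon^2\sum_{b,c,d}f_bf_cf_d\,\theta_3\sum_i\theta_i\int dk_1dk_2dk_3\,v_io_3\,. \tag{2.15}$$
There are no subdivergences. By (A.6), the coefficient of $\log(\Lambda/\mu)$ in the integral is $P=2$ for $i=3$, and $Q=3-\pi^2/4$ for $i=1,2$.

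Three lines of type $a$ have all $\theta_i=1$ and give $P+2Q$. For types $(a,b,b)$ with $b\ne a$, two traces are $+1$ and one is $-1$, and the three placements add up to $3P-2Q$. All other traces vanish. Thus
$$\frac{d\log w_a}{d\log\mu}\supset-\varepsilon^2\Big[\Big(8-\frac{\pi^2}2\Big)f_a^3+\frac{\pi^2}2f_a\sum_{b\ne a}f_b^2\Big]\,. \tag{2.16}$$

**Result.** We insert (2.8), (2.13) and (2.16) in (2.5). With $T=f+n$ and $U=f^2+n$, and up to $\mathcal O(\varepsilon^3)$,
$$\begin{aligned}\gamma_a={}&\varepsilon\Big(2f_a-\frac23T\Big)+\varepsilon^2\Big[-4f_a^2+\frac{20}3f_aT-\frac{44}{27}T^2+\frac43U-8f_a^3\\&\qquad+\frac{\pi^2}2f_a(2f_a^2-U)-\Big(2\delta_{a0}+\frac29\Big)f\bar f\Big(2f-\frac23T\Big)\Big]\,.\end{aligned}\tag{2.17}$$
In particular $\beta_f=2f\bar f\gamma$, with
$$\boxed{\begin{aligned}\gamma={}&\frac23\varepsilon(2f-n)+\varepsilon^2\Big[-\frac{16}{27}f^2+\Big(\frac{\pi^2}2-\frac{136}{27}\Big)f^3\\&+n\Big(\frac43+\Big(\frac{44}9-\frac{\pi^2}2\Big)f-\frac{40}{27}f^2\Big)-\frac{44}{27}n^2\Big]\,.\end{aligned}}\tag{2.18}$$
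The same steps applied to $Z$ give the fermion anomalous dimension at a fixed point:
$$2\gamma_\psi=\frac13\sum_b\hat\alpha_b+\varepsilon^2\sum_{b,c}f_bf_c\,I[\mathcal Z]=\frac\varepsilon3T+\varepsilon^2\Big(\frac43U-\frac8{27}T^2\Big)\,. \tag{2.19}$$

The duality requires that at $f=1$ these formulas give the exponents of a local 3d CFT. We find:

| $n$ | CFT at $f=1$ | $2\gamma_\psi$ | $1-\Delta_\sigma$ |
|---|---|---|---|
| 0 | Gross-Neveu | $\frac13\varepsilon+\frac{28}{27}\varepsilon^2$ | $\frac43\varepsilon+(\frac{\pi^2}2-\frac{152}{27})\varepsilon^2$ |
| 1 | chiral XY | $\frac23\varepsilon+\frac{40}{27}\varepsilon^2$ | $\frac23\varepsilon-\frac{68}{27}\varepsilon^2$ |
| 2 | chiral Heisenberg | $\varepsilon+\frac43\varepsilon^2$ | $-(\frac83+\frac{\pi^2}2)\varepsilon^2$ |

All six entries agree with the known three-dimensional exponents [8,9,10], with $N$ counting two-component Majorana fields. None of them was used as input.

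### 2.4 An interacting fixed point

At leading order $\gamma$ vanishes at $f=n/2$. For $n=0$ and $n\ge3$ there is no zero inside $(0,1)$ at large $N$. For $n=2$ the leading order is inconclusive. The $\varepsilon^2$ term is negative at $f=1$ and pushes the zero out of the physical range, so the flow runs all the way to the decoupled chiral Heisenberg point.

For $n=1$ there is a simple zero at $f=\frac12$, which therefore persists to all orders in $1/N$. At this point the square bracket in (2.18) equals $1-\frac{3\pi^2}{16}$, and its derivative is $-\frac{26}{27}-\frac{\pi^2}8$. Using also (2.17) and (2.19), we find
$$\begin{aligned}f_*&=\frac12+\Big(\frac{9\pi^2}{64}-\frac34\Big)\varepsilon+\mathcal O(\varepsilon^2)\,,\\
\Delta_\psi&=1+\frac\varepsilon4+\Big(\frac38+\frac{3\pi^2}{128}\Big)\varepsilon^2+\mathcal O(\varepsilon^3)\,,\\
\Delta_\sigma&=1-\varepsilon+\Big(\frac72-\frac{9\pi^2}{32}\Big)\varepsilon^2+\mathcal O(\varepsilon^3)\,,\\
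\Delta_g=3+\beta_f'(f_*)&=3+\frac23\varepsilon-\Big(\frac{13}{27}+\frac{\pi^2}{16}\Big)\varepsilon^2+\mathcal O(\varepsilon^3)\,.\end{aligned}\tag{2.20}$$
Here $\Delta_g$ is the dimension of the operator that changes $g$. The fixed point is IR stable in $f$. It is reached both from Neumann plus the Gross-Neveu CFT and from Dirichlet plus the chiral XY CFT. It has the following properties.

- *It is interacting.* The bulk equation of motion fixes the propagator to be $(e^{-p|y-y'|}+(1-2f)e^{-p(y+y')})/2p$. Hence $a_{\Phi^2}=(1-2f_*)/4$, which is (1.3). Both boundary modes of $\Phi$ are present, and the fermion box gives $\Phi$ a connected four-point function of order $1/N$.

- *It is unitary and symmetric.* The coupling is real. Parity, $O(N/2)$ and the separate sign flips of $\Phi$ and $\sigma$ are preserved. The only relevant singlets are $\Phi^2$ and $\sigma^2$.

- *It is conformal.* A virial current would be a singlet vector of dimension 2. The only candidates at large $N$ are $\partial\Phi$, $\partial\sigma$ and the fermion currents, and none of them is a singlet.

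- *Its vacuum is stable.* We use the criterion of [4], namely the large $N$ effective potential. Since the masses anticommute, it is $V=\frac N{12\pi}(m_0^2+m_1^2)^{3/2}$, whose only minimum is the origin.

### 2.5 Adding a 3d gauge field

A photon can play the role of the HS field. Take QED$_3$ with an even number $N/2$ of Dirac fermions and no Chern-Simons term. Couple $\Phi$ through
$$M_0={\rm diag}(1_\ell,-1_\ell,0_{N/2-2\ell})\,,$$
with the fraction $\nu=4\ell/N$ of coupled flavors held fixed. Parity is preserved, and so is $\Phi\to-\Phi$ combined with the exchange of the first two blocks. Together with the flavor symmetry, they leave $g$ as the only marginal coupling.

We work at order $1/N$. Scalar exchange involves only the coupled flavors, so it contributes $\frac43\varepsilon f/\nu$ to $\gamma$. The $\Phi$-photon-photon loop is proportional to ${\rm tr}\,M_0=0$, and loops with a single photon vanish by charge conjugation. The photon therefore contributes the anomalous dimension of a non-singlet mass in QED$_3$, which is $-\frac{128}{3\pi^2N}=-\frac{16}3\varepsilon$ [11]. Hence
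$$\beta_f=\frac83\varepsilon f\bar f\Big(\frac f\nu-4\Big)+\mathcal O(\varepsilon^2)\,. \tag{2.21}$$
For every rational $0<\nu<\frac14$ there is an IR fixed point at $f_*=4\nu+\mathcal O(\varepsilon)$, with $a_{\Phi^2}=\frac14-2\nu+\mathcal O(\varepsilon)$. Its effective potential $\frac{\nu N}{12\pi}|m_0|^3$ is stable. These parity-invariant boundary conditions give a dense set of values of $a_{\Phi^2}$ in $[-\frac14,\frac14]$.

## 3 Large $N$ scalars on the boundary

### 3.1 Dirichlet coupled to $N$ free scalars

The boundary interaction of [2] is $\frac g{\sqrt N}\partial_y\Phi\,\varphi^2+\frac h{N^2}(\varphi^2)^3$. We integrate out the bulk and impose $\xi=2\varphi^2/N$ with a Lagrange multiplier $\chi$:
$$S=\int\frac12(\partial\varphi)^2+\frac12\chi\varphi^2+N\Big[-\frac14\chi\xi+\frac x2\,\xi\sqrt{-\Box}\,\xi+\frac43H\xi^3\Big]\,,\qquad x=\frac{g^2}4\,,\quad H=\frac{3h}{32}\,. \tag{3.1}$$
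The dual Neumann description reduces to the same action [2]. The boundary value of the bulk field is $\Phi=-\sqrt{Nx}\,\xi$, and we now define $f$ by $\langle\Phi\Phi\rangle=f(p)/p$. In these variables the sextic $\beta$ function of [2] reads
$$\beta_H=4\varepsilon\,b+\mathcal O(\varepsilon^2)\,,\qquad b=\bar f^3(3H^2-H^3)+f(1+3\bar f^2)H-f^3\,. \tag{3.2}$$

Set $\chi=4p\,\eta$ in momentum space. The $\varphi$ triangle then becomes local, and the cubic vertices are $\frac43N(\eta^3+H\xi^3)$. We write the 1PI two-point matrix of $(\eta,\xi)$ as $NpK$, and the propagators as $C/(Np)$ with $C=K^{-1}$. At leading order
$$K=\begin{pmatrix}-1&-1\\-1&x\end{pmatrix},\qquad C=\begin{pmatrix}-f&-\bar f\\-\bar f&\bar f\end{pmatrix}. \tag{3.3}$$

### 3.2 Exact propagators and the running coupling

We proceed as in section 2.2, with an IR cutoff $\mu$ on the $\eta$ and $\xi$ lines. In a constant background $\chi=m^2$, the 1PI two-point function of $\varphi$ is $Zp^2+Ym^2$, and the 1PI action contains $-\frac N4Xm^2\xi$. With $w=Y/(ZX)$, the finite variables are $\hat\eta=Y\eta/Z$, $\hat\xi=\xi/w$ and $\hat x=xw^2$. If we write $\langle\chi\chi\rangle=-2\pi^2\alpha(k)\,k$, the one-loop $Z$ and $Y$ are given by (2.6) with a single channel, and $X=1+\mathcal O(\varepsilon^2)$.

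Three points differ from the fermionic case.

- Power UV divergences are removed by tuning the relevant couplings. Counterterms $(\varphi^2)^i\xi^{3-i}$ amount to a shift of $H$, after a shift of $\chi$.

- We need only the terms analytic in $m^2$, so power IR singularities of $\varphi$ lines are defined by their finite parts. For this the cutoffs are taken to be smooth. Their shape only rescales $\mu$ and $\Lambda$ in the logarithms below.

- The $m^2$ term of a $\varphi$ bubble vanishes at non-zero momentum, but contains a delta function at zero momentum. The IR cutoff removes it, unless the bubble closes four legs of a sextic subgraph. It then multiplies the sum of that subgraph and its counterterm, which is finite. We omit it, since a finite factor in $Y$ does not affect the argument of section 2.2.

We need $K$ at first order in $\varepsilon$, including its $m^2$ term. Contracting two legs of the vertex $-\frac N8{\rm Tr}(G\chi)^4$, where $G$ is now the scalar propagator, gives by (A.2)
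$$\delta K_{\eta\eta}=\frac{2\alpha}p\int_0^\Lambda k\,dk\,\Big\langle\frac{zr_-^2}{\rho_-^3}+\frac1{z\rho_-}\Big\rangle_z=\varepsilon f\Big(\frac83\log\frac\Lambda p+\frac29-\frac{8m^2}{p^2}\Big)\,. \tag{3.4}$$
Here $\rho_\pm^2=r_\pm^2+4m^2(1-z^2)$. We used (A.4), $\int_0^\infty k\,dk/r_-^3=1/(p(1-z))$, and $\langle(1+z)(3z+1/z)\rangle_z=2$.

The other graph has two cubic vertices. By (A.1), the background multiplies each $\eta^3$ vertex by $1-m^2O$, with $O=2(1-z^2)/r_-^2$. Let $\lambda=(1,H)$, and let $n_{ij}$ be the number of $\eta$'s among the indices $i,j$. Then (A.7) gives
$$\delta K_{ij}=-\frac{32}{Np}\lambda_i\lambda_jC_{ij}^2\int_k\frac{1-n_{ij}m^2O}{k\,r_-}=\varepsilon\lambda_i\lambda_jC_{ij}^2\Big(1+\frac{4n_{ij}m^2}{p^2}\Big)\,. \tag{3.5}$$

At $m=0$, in hatted variables with $\mu=p$, the sum is
$$K_{\eta\eta}=-1+\varepsilon\big(\tfrac29f+f^2\big)\,,\qquad K_{\eta\xi}=-1+\varepsilon H\bar f^2\,,\qquad K_{\xi\xi}=\hat x+\varepsilon H^2\bar f^2\,.$$
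We invert this matrix and use $f=\hat xC_{\xi\xi}$ and $\hat\alpha=-\varepsilon C_{\eta\eta}$:
$$\frac f{\bar f}=\hat x\,(1-\varepsilon c)\,,\quad c=\frac29f+f^2+H(H-2)\bar f^2\,,\qquad\hat\alpha=\varepsilon f+\varepsilon^2\Big(\frac29f^2+f^3+H^2\bar f^3\Big)\,. \tag{3.6}$$
The $m^2$ term of $K$ is $\varepsilon Em^2/p^2$, with
$$E_{\eta\eta}=-8f\bar f\,,\qquad E_{\eta\xi}=4H\bar f^2\,,\qquad E_{\xi\xi}=0\,. \tag{3.7}$$

### 3.3 Beta function and anomalous dimension

A background insertion on a simple bubble vanishes. This leaves three contributions to $d\log w/d\log\mu$.

**One or two $\chi$ propagators, with the background on the open line.** The two-loop term of the 1PI function is
$$-\int_k\int_q\langle\chi\chi\rangle_k\langle\chi\chi\rangle_q\,\big[G(k)^2G(r)+G(k)G(r)G(q)\big]\,,\qquad G(l)=\frac1{(\mathbf l+\mathbf p)^2+m^2}\,.$$
We apply $\partial_{m^2}$ and $\frac16\nabla_p^2$, and average as before. With $\kappa=(1+t^2)^2/(1-t^2)^2$,
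$$\begin{aligned}\mathcal Y&=2(t^{-2}+1+t^2+t^4)j+\kappa\,,\\
\mathcal Z&=-\tfrac13\big[10(t^{-2}+t^4)j+2(1+t^2)j-4(t^{-2}+1+t^2)+\kappa\big]\,.\end{aligned}\tag{3.8}$$
The $t^{-2}$ terms are the quadratic mass subdivergence, and $I$ is understood as a finite part. The constant terms obey $\mathcal Y_0-\mathcal Z_0-1+\frac19=2(\frac43)^2$, which again turns $\alpha$ into $\hat\alpha$. By (A.5), $I[\mathcal Y]=\frac{11}9$ and $I[\mathcal Z]=-\frac{19}{27}$. The contribution is therefore $\frac43\hat\alpha-\frac{52}{27}\varepsilon^2f^2$.

**Three $\chi$ lines meeting at a cubic vertex.** From (3.3),
$$\langle\chi\chi\chi\rangle=\frac{512}{N^2}\big[f^3(1-m^2O)+H\bar f^3\big]\,. \tag{3.9}$$
It enters the 1PI function as $\int\!\!\int\langle\chi\chi\chi\rangle\,G(k_1)G(k_2)$. The constant part factorizes into two tadpoles and has no logarithm. The rest adds $-\varepsilon^2f^3\int dk_1dk_2dk_3\,k_3O/(k_1k_2)$ to $Y$. By (A.8), the contribution is $\frac{\pi^2}2\varepsilon^2f^3$.

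**The background inside a corrected auxiliary propagator.** Eq. (3.7) shifts $C$ by $-\varepsilon\,CEC\,m^2/k^2$. We insert this in the one-loop self-energy of $\varphi$ and in the tadpole $4NH\xi\langle\xi\xi\rangle$:
$$\begin{aligned}\delta Y&=\varepsilon^2(CEC)_{\eta\eta}\log\frac\Lambda\mu=8\varepsilon^2\big(Hf\bar f^3-f^3\bar f\big)\log\frac\Lambda\mu\,,\\
\delta X&=\varepsilon^2H(CEC)_{\xi\xi}\log\frac\Lambda\mu=-8\varepsilon^2H\bar f^3\big(f+H\bar f\big)\log\frac\Lambda\mu\,.\end{aligned}\tag{3.10}$$
The contribution is $8\varepsilon^2(f^3\bar f-2Hf\bar f^3-H^2\bar f^4)$.

**Result.** By (3.6), $\gamma=d\log w/d\log\mu-\frac\varepsilon2(\beta_f\partial_f+\beta_H\partial_H)c$, where the leading $\beta$ functions suffice in the last term. Up to $\mathcal O(\varepsilon^3)$,
$$\boxed{\begin{aligned}\gamma=\frac43\varepsilon f+\varepsilon^2\Big[&-\frac{52}{27}f^2+\Big(\frac{44}{27}+\frac{\pi^2}2\Big)f^3+\frac{16}3f^3\bar f-16Hf\bar f^3\\&+\Big(\frac43-8\bar f\Big)H^2\bar f^3+\frac83H(H-2)f^2\bar f^2+4(1-H)\bar f^2\,b\Big]\,.\end{aligned}}\tag{3.11}$$
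Since $H$ first appears at order $\varepsilon^2$, the choice of scheme for $H$ does not matter here. At a fixed point we also have $2\gamma_\varphi=\frac13\hat\alpha-\frac{19}{27}\varepsilon^2f^2$.

We give three checks and one consequence.

- At $f=1$ the dependence on $H$ disappears, and
$$\gamma_\varphi=\tfrac16\varepsilon-\tfrac4{27}\varepsilon^2\,,\qquad \Delta_\sigma=2-\gamma=2-\tfrac43\varepsilon+\big(\tfrac8{27}-\tfrac{\pi^2}2\big)\varepsilon^2\,.$$
These are the exponents of the critical $O(N)$ model [12], as the duality requires.

- At $f=0$ and small $H$ we get $\gamma_\varphi=\frac16\varepsilon^2H^2$ and $\gamma=32\gamma_\varphi$. This is the large $N$ limit of the four-loop anomalous dimensions of $\varphi$ and $\varphi^2$ in the sextic theory [13,14].

- Let $W=\bar f^3\int_0^Hb\,dH'$, where $\bar f^3$ is proportional to the norm of the operator $\xi^3$. The $H$-dependent part of the bracket in (3.11) equals $\frac83\partial_fW+\frac83H(H-2)f^2\bar f^2$, and the last term is a multiple of the leading $\beta_f$. This is the relation between (3.2) and (3.11) expected of a gradient flow.

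- At $f=0$, $b$ has a simple zero at $H=3$, which is Pisarski's fixed point [13]. There $\gamma=-60\varepsilon^2$. The double zero of the leading $\beta_f$ therefore splits, and a real fixed point appears at $f_*=45\varepsilon+\mathcal O(\varepsilon^2)$, invisible at order $1/N$. It has $h\simeq32$, outside the stability window $0<h<8\pi^2/3$ of [4] (see however [15]). We do not count it among the stable boundary conditions.

## 4 Outlook

Three questions remain open.

- The fixed point (2.20) is established only in the $1/N$ expansion. Its Lagrangian makes sense for every even $N$, and the bootstrap of [1], with the $\mathbb Z_2$ symmetry imposed, could test how small $N$ can be.

- The $1/N^2$ term of $\beta_H$ should follow from similar integrals in a background of $\varphi$ and $\xi$.

- The function $W$ suggests that the hemisphere partition function can be obtained along the whole flow at order $1/N^2$. We have not derived this.

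## A Loop integrals

**Triangles and boxes.** Let $d_q=(\mathbf l+\mathbf q)^2+m^2$. The massless bubble is $1/(8p)$.

For a triangle with masses $m_i$ and external momenta $k_{ij}$, the Feynman-parameter integral equals $\Omega/(8\pi\sqrt{\mathcal D})$, with $\mathcal D=\frac12\det(k_{ij}^2+m_i^2+m_j^2)$ (cf. [16]). Here $\Omega$ is the area of a hyperbolic triangle. It equals $\pi$ minus three angles, and the $i$-th angle is odd in $m_i$. The part analytic in the squared masses is thus $1/(8\sqrt{\mathcal D})$. For equal masses $\mathcal D=p^2k^2\rho_-^2$, so
$$\int_l\frac1{d_0d_pd_k}=\frac1{8pk\rho_-}\,. \tag{A.1}$$
The derivative of $\mathcal D$ with respect to the squared mass in $d_0$ is $2r_-^2\,\mathbf{p\cdot k}$. Also, $d_0+d_{p+k}-d_p-d_k=2\,\mathbf{p\cdot k}$. These two identities give
$$B_1=\int_l\frac1{d_0^2d_pd_k}=\frac{zr_-^2}{8p^2k^2\rho_-^3}\,,\qquad B_2=\int_l\frac1{d_0d_pd_kd_{p+k}}=\frac{\rho_-^{-1}-\rho_+^{-1}}{8p^2k^2z}\,. \tag{A.2}$$

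The massless fermion boxes are
$$F_1=\int_l{\rm tr}\,G(l+p)G(l)G(l+k)G(l)\,,\qquad F_2=\int_l{\rm tr}\,G(l)G(l+p)G(l+p+k)G(l+k)\,.$$
We take the traces and use (A.1) and (A.2) at $m=0$. The finite parts of $\int_ld_0^{-2}$ and $\int_ld_0^{-2}d_p^{-1}$ vanish, so
$$\begin{aligned}F_1&=\int_l\frac{d_0^2-2d_0\,\mathbf{p\cdot k}+(d_p-p^2)(d_k-k^2)}{d_0^2d_pd_k}=\frac{1-z}{8r_-}\,,\\
F_2&=\int_l\frac{d_0d_{p+k}+d_pd_k-p^2k^2}{d_0d_pd_kd_{p+k}}=\frac{1-1/z}{8r_-}+\frac{1+1/z}{8r_+}\,.\end{aligned}\tag{A.3}$$

**Radial integrals.** For large $\Lambda$,
$$J=\int_0^\Lambda\frac{k\,dk}{r_-}=\Lambda-p(1+z)+pz\log\frac{2\Lambda}{p(1-z)}\,.$$
Its angular averages are
$$\langle J\rangle_z=\Lambda-\frac p2\,,\qquad\langle zJ\rangle_z=\frac p3\log\frac\Lambda p+\frac p9\,,\qquad\langle J/z\rangle_z=p\log\frac\Lambda p\,. \tag{A.4}$$

**Two-line integrals.** We have $j=\sum_{i\ge0}t^{2i}/(2i+1)$ and $I[t^{2i}]=1/(2i)$ for $i\neq0$. Hence
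$$\begin{gathered}I[(1+t^2)j]=\sum_{i\ge1}\frac2{4i^2-1}=1\,,\qquad I[(t^{-2}+t^4)j]=-\frac12+\frac1{10}+\sum_{i\ge2}\frac2{4i^2-9}=\frac19\,,\\ I[\kappa]={\rm f.p.}\int_0^\infty\frac{du}{\sinh^2u}=-1\,.\end{gathered}\tag{A.5}$$

**Three-line integrals.** Set $k_3^2=k_1^2+k_2^2-2k_1k_2z$, $z=\cos\vartheta$ and $t=k_1/k_2$. We use
$$\int_0^\infty\frac{dt}{1+t^2-2tz}=\frac{\pi-\vartheta}{\sin\vartheta}\,.$$
For $k_2=1$ and $t<1$, one has $\int dk_3\,o_3=2t/3$ and $\int dk_3\,k_3o_3=0$. Moreover $v_1+v_2=k_1^{-1}+k_2^{-1}-(k_1-k_2)^2/(k_1k_2k_3)$. Therefore
$$P=2\int_0^1dt\,\Big(1+\frac1t\Big)\frac{2t}3=2\,,\qquad2Q=P+2\int_0^\pi d\vartheta\,(\pi-\vartheta)\cos\vartheta\,(1-\cos\vartheta)=6-\frac{\pi^2}2\,. \tag{A.6}$$

For (3.5) we use $u=(k+r_-)/p\ge1$ and $v=(k-r_-)/p\in[-1,1]$. Then $\int_k\frac1{kr_-}=\frac p{8\pi^2}\int du\,dv$ and $p^2O=8(u^2-1)(1-v^2)/(u^2-v^2)^2$. We drop the linear divergence in the first integral, and expand in $v^2/u^2$ in the second:
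$$\int_k\frac1{kr_-}=-\frac p{4\pi^2}\,,\qquad\int_k\frac O{kr_-}=\frac8{\pi^2p}\sum_{i\ge0}\frac{i+1}{(2i+1)^2(2i+3)^2}=\frac1{\pi^2p}\,. \tag{A.7}$$
Finally,
$$\int dk_1dk_2dk_3\,\frac{k_3O}{k_1k_2}=2\log\frac\Lambda\mu\int_0^\pi d\vartheta\,(\pi-\vartheta)\sin^2\vartheta=\frac{\pi^2}2\log\frac\Lambda\mu\,. \tag{A.8}$$
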